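\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title{Gauduchon parallel vector fields and holonomy on compact lcK manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact locally conformally K\"ahler manifold of any dimension carrying a nonzero parallel vector field for the minimal Gauduchon connection $\nabla^{1/3}$ is globally conformally K\"ahler, and we classify these manifolds. This settles the case left open by Moroianu and Perri. We also prove that for $t>-1$, $t\neq1$, the restricted holonomy group of $\nabla^t$ on a compact strict lcK manifold of complex dimension $n\geq3$ is $\U(n)$ or $\SU(n)$. For $t<-1$ the same holds with the possible exception of one explicit family.
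\end{abstract}
\maketitle

\section{Introduction}

Yau \cite[Problem 87]{Yau} asked what can be said about a compact Hermitian manifold when a Hermitian connection on it has holonomy smaller than $\U(n)$. We consider this question for the Gauduchon connections \cite{Gau97}
$$\nabla^t=\frac{1-t}2\nabla^b+\frac{1+t}2\nabla^c,\qquad t\in\R,$$
where $\nabla^b$ and $\nabla^c$ are the Bismut and Chern connections. Our manifolds are connected, of complex dimension $n\geq2$, and locally conformally K\"ahler (lcK), so $d\omega=\theta\wedge\omega$ with $d\theta=0$. The metric is globally conformally K\"ahler (gcK) if the Lee form $\theta$ is exact, and strict otherwise.

For the Levi--Civita connection, parallel vector fields on compact lcK manifolds were classified in \cite{Mor15}, and holonomy groups in \cite{MMP20}. Andrada and Villacampa \cite{AV22} showed that the Lee field of a Vaisman metric is Bismut parallel. Moroianu and Perri \cite[Theorem 1.2]{MP} then proved that a compact non-K\"ahler lcK manifold can carry a nonzero $\nabla^t$-parallel vector field only for $t\in\{-1,1,\frac13\}$, and that it is Vaisman if $t=-1$ and gcK if $t=1$. For $t=\frac13$ they showed that the metric is gcK when $n=2$, and left the higher dimensions open. Guo and Zhang \cite{GZ} have since proved that $\theta$ has a zero when $n\geq3$, and that it is exact when $n=3$.

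We solve this problem in every dimension. Recall that a real function $\mu$ on a K\"ahler manifold $(F,g_F,J)$ is a \emph{Killing potential} if $\xi:=J\grad\mu$ is a Killing field. Suppose that $\mu>0$. On $\R^2\times F$, with coordinates $(x,y)$ on $\R^2$, put
$$X:=\partial_x,\qquad Y:=\partial_y-x\xi .$$
Extend $J$ by $JX:=Y$. Extend $g_F$ to a metric $g_K$ for which $X$ and $Y$ have squared length $\mu$ and are orthogonal to each other and to $F$. This instance of the classical coupling (or generalized Calabi) construction is a K\"ahler manifold, which we denote by $\mathcal M(F,\mu)$.

\begin{thm}\label{main}
Let $(M,J,g,\theta)$ be a compact lcK manifold of complex dimension $n\geq2$, and let $t\neq\pm1$. Assume that its universal cover carries a nonzero $\nabla^t$-parallel vector field $V$, that is, $\Hol^0(\nabla^t)\subset\U(n-1)$.
\begin{enumerate}
\item[\normalfont(i)] If $t\neq\frac13$, then $g$ is K\"ahler.
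\item[\normalfont(ii)] If $t=\frac13$, then $g$ is gcK. More precisely,
$$M=\mathcal M(F,\mu)/\Gamma,\qquad g=\mu^{-3}g_K,\qquad V\in\R\,\mu\partial_x,$$
where $F$ is a complete simply connected K\"ahler manifold, $\mu$ is a positive Killing potential on $F$, and $\Gamma$ acts freely, properly discontinuously and cocompactly by holomorphic isometries preserving $\mu$.
\end{enumerate}
Conversely, $\mu\partial_x$ is $\nabla^{1/3}$-parallel on every $(\mathcal M(F,\mu),\mu^{-3}g_K)$.
\end{thm}

Together with \cite{AV22,MP}, this shows that a compact strict lcK manifold has a nonzero $\nabla^t$-parallel vector field if and only if it is Vaisman and $t=-1$. Our second result deals with arbitrary holonomy reductions of strict metrics.

\begin{thm}\label{holonomy}
Let $(M,J,g,\theta)$ be a compact strict lcK manifold of complex dimension $n\geq3$.
\begin{enumerate}
\item[\normalfont(i)] If $t>-1$ and $t\neq1$, then $\Hol^0(\nabla^t)$ is $\U(n)$ or $\SU(n)$.
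\item[\normalfont(ii)] If $t<-1$, the same holds unless the universal cover of $M$ is of the form $(\mathcal M(F,\mu),\mu^{2/(t-1)}g_K)$, in which case the holonomy is reducible.
\end{enumerate}
\end{thm}

Both groups occur, and neither strictness nor the condition $t\neq\pm1$ can be dropped (Example~\ref{compactex} and Remark~\ref{sharp}). We do not know whether the exception in (ii) occurs, and we do not treat $n=2$ in Theorem~\ref{holonomy}.

The proofs start from the $(2,0)$-part of the curvature of $\nabla^t$. It vanishes exactly when a certain power of the conformal factor is a Killing potential on the K\"ahler cover, and a parallel vector field forces this. If it does not vanish, the holonomy algebra contains $\mathfrak{su}(n)$ or equals $\mathfrak{so}(n)$ up to scalars, and in the latter case the curvature provides another Killing potential. The main global ingredient, Theorem~\ref{weights}, restricts the way in which deck transformations can rescale such potentials.

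Section~\ref{prelim} contains the curvature identities, and Section~\ref{killing} the result on Killing potentials. Theorem~\ref{main} is proved in Sections~\ref{generic} and~\ref{third}, and Theorem~\ref{holonomy} in Section~\ref{strict}.

\section{Preliminaries}\label{prelim}

In this section we fix the notation and replace $\nabla^t$ by a connection with simpler torsion. From now on $(M,J,g,\theta)$ is a compact lcK manifold, with $\omega=g(J\cdot,\cdot)$ and $J\theta=-\theta\circ J$.

\subsection{The K\"ahler cover}
On the universal cover $\tilde M$ write $\theta=d\varphi$. The metric $g_K:=e^{-\varphi}g$ is K\"ahler, with K\"ahler form $\omega_K$ and Levi--Civita connection $D$. Unless otherwise indicated, gradients, norms and $\Delta=\operatorname{div}\grad$ refer to $g_K$.

A function $u$ on $\tilde M$ has \emph{weight} $\sigma$ if $e^{\sigma\varphi}u$ descends to $M$. Then $|u|\leq Ce^{-\sigma\varphi}$. If $M$ is strict, $\varphi$ takes all real values, so \emph{a constant function of nonzero weight vanishes}.

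By \cite{Gau84}, there is a metric $g_0=e^{\varphi_0}g_K$ on $M$ whose Lee form $\theta_0=d\varphi_0$ is coclosed. Thus $\theta_0$ is the $g_0$-harmonic representative of $[\theta]$, and
\begin{equation}\label{gaud}
\Delta=e^{\varphi_0}\big(\Delta_{g_0}-(n-1)\theta_0^\sharp\big),\qquad
\Delta\varphi_0=-(n-1)|d\varphi_0|^2,\qquad
\Delta e^{-\varphi_0}=n|\theta_0|_{g_0}^2 .
\end{equation}

\subsection{An auxiliary connection}
Fix $t\neq\pm1$ and set
$$s:=\frac{1-t}2\notin\{0,1\},\quad \mu:=e^{-s\varphi},\quad f:=\frac1\mu,\quad h:=fg_K=e^{(s-1)\varphi}g,\quad \xi:=J\grad\mu .$$
The expression of $\nabla^t$ on an lcK manifold \cite[Section 2.2]{MP}, rewritten in terms of $D$, is
\begin{gather}
\nabla^t=\nabla+\frac{1-s}2\,\theta\otimes\mathrm{Id}+\frac{1-3s}2\,J\theta\otimes J,\label{compare}\\
\begin{split}
\nabla_XY:=D_XY+\frac s2\big(\theta(X)Y+J\theta(X)JY&+\theta(Y)X+J\theta(Y)JX\\
&-g(X,Y)\theta^\sharp-\omega(X,Y)J\theta^\sharp\big).
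\end{split}\label{nabla}
\end{gather}
The connection $\nabla$ is defined on $M$ and preserves $J$ and $h$. Its parallel transports differ from those of $\nabla^t$ by complex scalars. Its torsion is
\begin{equation}\label{torsion}
T=-s\,\omega\otimes J\theta^\sharp=\omega_h\otimes\xi,\qquad \omega_h:=h(J\cdot,\cdot).
\end{equation}

Let $e_1,\dots,e_n$ be a local frame of $T^{1,0}\tilde M$ with $h(e_i,\bar e_j)=\delta_{ij}$. For a function $u$, we write $u_i,u_{\bar i}$ for the components of $du$, and $u_{ij},u_{i\bar j}$ for those of $Ddu$. The symbols $\nabla_i,\nabla_{\bar i}$ denote components of $\nabla$-derivatives of tensors. \emph{The index $q$, and no other, is summed when repeated.} With $Z:=f_{\bar q}e_q-f_q\bar e_q$ we have
$$\xi=-\ii Z/f,\qquad T(e_i,e_j)=0,\qquad T(e_i,\bar e_j)=\delta_{ij}Z/f,$$
and \eqref{nabla} gives
\begin{equation}\label{hess}
\nabla_iu_j=u_{ij}-\frac{f_iu_j+f_ju_i}f,\qquad
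\nabla_iu_{\bar j}=u_{i\bar j}+\delta_{ij}\frac{f_qu_{\bar q}}f .
\end{equation}
The tensor $\nabla df/f$ descends to $M$. Its components are the symmetric and Hermitian matrices
\begin{equation}\label{AL}
A_{ij}=-\frac{\mu_{ij}}\mu=s\varphi_{ij}-s^2\varphi_i\varphi_j,\qquad
\Lambda_{i\bar j}=s\varphi_{i\bar j}+s^2(\varphi_i\varphi_{\bar j}+\delta_{ij}\varphi_q\varphi_{\bar q}).
\end{equation}
In particular, \emph{$\mu$ is a Killing potential if and only if $A\equiv0$}. Taking the trace with respect to $h$, we get
\begin{equation}\label{trL}
2f\tr\Lambda=s\Delta\varphi+(n+1)s^2|d\varphi|^2 .
\end{equation}
We also view $\Lambda$, by means of $h$, as an endomorphism commuting with $J$. If $A\equiv0$, then $\nabla_W\xi=-J\Lambda W-W(f)\xi/f$ and $T(\xi,W)=W(f)\xi/f$, whence
\begin{equation}\label{kostant}
[\xi,W]=\nabla_\xi W+J\Lambda W .
\end{equation}

Let $R$ be the curvature of $\nabla$. We write $R_{imk\bar l}=h(R(e_i,e_m)e_k,\bar e_l)$ and $R_{i\bar jk\bar l}=h(R(e_i,\bar e_j)e_k,\bar e_l)$.

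\begin{lem}\label{curv}
The tensor $P_{i\bar jk\bar l}:=R_{i\bar jk\bar l}-\delta_{ij}\Lambda_{k\bar l}$ is symmetric in $i,k$ and in $j,l$, so it is an algebraic K\"ahler curvature tensor. Moreover,
\begin{align}
R_{imk\bar l}&=A_{ik}\delta_{ml}-A_{mk}\delta_{il},\label{R20}\\
\nabla_iA_{mk}&=\nabla_mA_{ik},\label{codazzi}\\
\nabla_i\Lambda_{k\bar j}&=\nabla_{\bar j}A_{ik}+\big(R_{iqk\bar j}f_{\bar q}-R_{i\bar qk\bar j}f_q\big)/f .\label{dL}
\end{align}
\end{lem}

\begin{proof}
We have $T=-\ii\omega_K\otimes Z$, with $d\omega_K=0$ and $\nabla_kZ=f(\Lambda_{k\bar q}e_q-A_{kq}\bar e_q)$. The first Bianchi identity therefore reads
$$R(e_i,\bar e_j)e_k-R(e_k,\bar e_j)e_i+R(e_k,e_i)\bar e_j=(\delta_{ij}\nabla_kZ-\delta_{kj}\nabla_iZ)/f .$$
Its $(0,1)$-part is \eqref{R20}. Its $(1,0)$-part is the symmetry of $P$ in $i,k$, and the other symmetry follows by conjugation. The Ricci identities for $df$ are
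\begin{align*}
\nabla_i(fA_{mk})-\nabla_m(fA_{ik})&=-R_{imk\bar q}f_q=f_iA_{mk}-f_mA_{ik},\\
\nabla_i(f\Lambda_{k\bar j})-\nabla_{\bar j}(fA_{ik})&=-R_{i\bar jk\bar q}f_q-\delta_{ij}\nabla_Zf_k/f=-P_{i\bar qk\bar j}f_q-\delta_{ij}A_{kq}f_{\bar q}.
\end{align*}
Expanding the left-hand sides gives \eqref{codazzi} and \eqref{dL}.
\end{proof}

Note that $\tr\Lambda$ and the $h$-norms of $A$, $\Lambda$ and $P$ have weight $s-1$.

\begin{rem}
These identities have the same form as those of pseudo-Hermitian geometry, with $A$ in the role of the Webster torsion. The case $A\equiv0$ corresponds to the CR twist of Apostolov and Calderbank \cite{AC}. Pseudo-Hermitian holonomy algebras were studied by Galaev, Leistner and Leitner \cite{GLL}, and Lemma~\ref{algebra} below should be compared with their classification for nonzero torsion. We do not use these results.
\end{rem}

\section{Killing potentials on the K\"ahler cover}\label{killing}

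In this section $M$ is strict, and we prove the following obstruction.

\begin{thm}\label{weights}
Let $\chi\not\equiv0$ be a Killing potential of weight $\sigma$ on $(\tilde M,g_K)$. Then $\sigma\geq0$. If $\chi>0$, then $\sigma=0$ or $\sigma\geq1$.
\end{thm}

We assume throughout that $\sigma\neq0,1$, so $\chi$ is not constant. Like every Killing potential, $\chi$ is a Morse--Bott function with holomorphic gradient and $J$-invariant Hessian. In particular, its indices are even. The vector field $W:=e^{(\sigma-1)\varphi}\grad\chi$ descends to $M$, hence is complete, and
\begin{equation}\label{Wchi}
W(\chi)=e^{-\sigma\varphi}|W|_g^2 .
\end{equation}
The second part of the next lemma adapts the even-index argument of Atiyah \cite{At}.

\begin{lem}\label{traj}
\begin{enumerate}
\item[\normalfont(i)] A half-trajectory of $W$ in $\tilde M$ along which $\chi$ and $e^{\sigma\varphi}$ are bounded converges to a critical point of $\chi$.
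\item[\normalfont(ii)] If $\chi>0$, then $\chi\to0$ along the backward trajectory of almost every point.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Along a critical component $C\subset\tilde M$, the covariant derivative of the Killing field $J\grad\chi$ is parallel and nonzero. Its norm has weight $\sigma-1\neq0$, so a deck transformation preserving $C$ preserves $\varphi$. Hence $\varphi$, $\chi$ and $g_K$ descend to a tubular neighbourhood of the image of $C$, which is one of the finitely many components of the zero set of $W$ in $M$.

By \eqref{Wchi}, $|W|_g^2$ is integrable along the half-trajectory. Being Lipschitz, it tends to zero. The projected trajectory thus eventually stays in a compact part of one such neighbourhood. There it is a reparametrized gradient line of a Morse--Bott function, so it converges, and so does its lift.

(ii) Let $\chi_-(p)$ be the infimum of $\chi$ on the backward trajectory of $p$. Since $\chi\leq Ce^{-\sigma\varphi}$, this trajectory converges whenever $\chi_-(p)>0$, by (i). Let $N$ be the set of points whose backward trajectory converges to a critical component of positive index. It is a countable union of submanifolds of codimension at least two, so it has measure zero and connected complement.

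Suppose that $c:=\chi_-(p)>0$ for some $p\notin N$. The set $\{\chi_-<c\}$ is open. The set $\{\chi_-\geq c\}\setminus N$ is nonempty, and it is open because it is a union of basins of local minima. By connectedness, $\chi\geq c$ on $\tilde M\setminus N$, hence on $\tilde M$. This is impossible for a function of nonzero weight.
\end{proof}

Let $\Phi_\tau$ be the local flow of $\grad\chi$, defined at $p$ for $\tau_-(p)<\tau<\tau_+(p)$. If $\tau_\pm(p)$ is finite, then $e^{(\sigma-1)\varphi}$ is integrable along the corresponding half-trajectory of $W$, on which $\varphi$ is Lipschitz. Therefore
\begin{equation}\label{escape}
\sigma<1\ \text{ and }\ |\tau_\pm(p)|<\infty\quad\Longrightarrow\quad\varphi(\Phi_\tau p)\to+\infty\ \text{ as }\ \tau\to\tau_\pm(p).
\end{equation}
Put $\chi_\tau:=\chi\circ\Phi_\tau$ and $I_\tau:=\int_0^\tau\chi_r\,dr$. If a deck transformation $\gamma$ satisfies $\gamma^*g_K=\lambda g_K$, then
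\begin{equation}\label{equiv}
\Phi_{\lambda^{1-\sigma}\tau}\circ\gamma=\gamma\circ\Phi_\tau,\qquad I_{\lambda^{1-\sigma}\tau}\circ\gamma=\lambda I_\tau .
\end{equation}
The following is a smooth form of Kiselman's minimum principle \cite{Kis}.

\begin{lem}\label{kiselman}
Let $\psi$ be a smooth function on an interval, with $\psi''>0$. Let $\tau$ be a smooth function on an open subset of $\tilde M$ such that
\begin{equation}\label{crit}
\chi_{\tau(p)}(p)+\psi'(\tau(p))=0 .
\end{equation}
Then $v(p):=I_{\tau(p)}(p)+\psi(\tau(p))$ satisfies $\Delta v\geq-n$ and $dv(\grad\chi)=\chi_\tau-\chi$.
\end{lem}

\begin{proof}
In the expressions $dI_\tau$, $d\chi_\tau$ and $\Phi_\tau^*$ we differentiate with $\tau$ fixed and then substitute $\tau=\tau(p)$. By \eqref{crit} we have $dv=dI_\tau$, which gives the second claim. It also gives $dJdv=dJdI_\tau+d\tau\wedge Jd\chi_\tau$.

Since $\Phi_\tau$ is holomorphic and $\mathcal L_{\grad\chi}\omega_K=dJd\chi$, we have $\Phi_\tau^*\omega_K=\omega_K+dJdI_\tau$. Differentiating \eqref{crit} gives $d\chi_\tau+(|d\chi|^2\circ\Phi_\tau+\psi'')\,d\tau=0$. Hence
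$$\omega_K+dJdv=\Phi_\tau^*\Big(\omega_K-\frac{d\chi\wedge Jd\chi}{|d\chi|^2+\psi''(\tau)}\Big)\geq0 .$$
The trace of the left-hand side is $n+\Delta v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weights}]
Set $\alpha:=1/(1-\sigma)$. We derive a contradiction in each of the two cases.

\smallskip\noindent\textbf{Case $0<\sigma<1$ and $\chi>0$.}
After a conformal change of $g$, we may assume that $\chi=e^{-\sigma\varphi}$. For $\epsilon>0$ let $\psi(\tau)=\epsilon|\tau|^\alpha$ on $\tau<0$. Here $\alpha>1$. The function $\tau\mapsto\chi_\tau(p)+\psi'(\tau)$ has positive derivative and is positive near $0$. It is negative near $\tau_-(p)$: this is clear if $\tau_-(p)=-\infty$, and follows from \eqref{escape} otherwise. So \eqref{crit} has a unique solution $\tau_\epsilon(p)<0$, which is smooth on $\tilde M$.

By \eqref{equiv}, the corresponding function $v$ has weight $1$. Thus $\grad v$ descends to $M$, and by Lemma~\ref{kiselman} its $g$-divergence is
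$$\Delta v+n\,dv(\grad\varphi)=\Delta v+\frac n\sigma\Big(1-\frac{\chi_{\tau_\epsilon}}\chi\Big).$$
Integrating and using $\Delta v\geq-n$, we obtain
$$\int_M\Big(1-\frac{\chi_{\tau_\epsilon}}\chi\Big)\mathrm{vol}_g\leq\sigma\operatorname{Vol}(M,g).$$
As $\epsilon\to0$ we have $\tau_\epsilon(p)\to\tau_-(p)$. The integrand lies in $[0,1]$ and tends to $1$ almost everywhere, by Lemma~\ref{traj}(ii). Hence $\sigma\geq1$, a contradiction.

\smallskip\noindent\textbf{Case $\sigma<0$.}
We first construct $w>0$ of weight $1$ with $\Delta w\geq1$. The zero set of $\theta_0$ is a proper closed subset of $M$, so there is $u\in C^\infty(M)$ with $\Delta_{g_0}u=1$ on it. By \eqref{gaud}, the function $\Delta\big(e^{-\varphi_0}(1+\epsilon u)\big)$ descends to $M$ and is positive for small $\epsilon>0$. A large multiple of $e^{-\varphi_0}(1+\epsilon u)$ is the required $w$.

We may assume that $\chi$ is positive somewhere. If $\tau_+(p)<\infty$, then $\chi_\tau(p)\to+\infty$ as $\tau\to\tau_+(p)$. Indeed, $\varphi\to+\infty$ by \eqref{escape}, so $e^{\sigma\varphi}$ is bounded, and if $\chi$ were bounded the trajectory would converge by Lemma~\ref{traj}(i).

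For $K>0$ let $\psi(\tau)=-K\tau^\alpha$ on $\tau>0$. Here $0<\alpha<1$. Define
$$v(p):=\inf_{0<\tau<\tau_+(p)}\big(I_\tau(p)+\psi(\tau)\big)\in[-\infty,0).$$
This function is upper semicontinuous and has weight $1$. Let $\Omega\neq\emptyset$ be the open set of points whose forward trajectory meets $\{\chi>0\}$. Outside $\Omega$ we have $\tau_+=\infty$ and $I_\tau\leq0$, so $v=-\infty$. On $\Omega$, the function $\chi_\tau+\psi'(\tau)$ increases from $-\infty$ to positive values. So the infimum is attained at the unique solution of \eqref{crit}, and $v$ is smooth with $\Delta v\geq-n$.

The function $v/w$ attains its maximum $-m<0$ on $M$, at a point of $\Omega$. There $v+mw$ has a local maximum, so $0\geq\Delta v+m\Delta w\geq m-n$. Hence $\max(v/w)\geq-n$ for every $K$.

On the other hand, by compactness and \eqref{equiv}, we have $\tau_0:=\delta e^{(\sigma-1)\varphi}<\tau_+$ for some constant $\delta>0$. Then $v\leq I_{\tau_0}-K\delta^\alpha e^{-\varphi}$, where $I_{\tau_0}$ is continuous, has weight $1$ and does not depend on $K$. So $\max(v/w)\to-\infty$ as $K\to\infty$, a contradiction.
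\end{proof}

\section{Parallel vector fields in the generic case}\label{generic}

We first derive two identities valid for all $t\neq\pm1$, and then prove Theorem~\ref{main}(i). Let $V\neq0$ be $\nabla^t$-parallel on $\tilde M$, and take $e_1$ proportional to $V^{1,0}$. The line spanned by $e_1$ and its orthogonal complement are $\nabla$-parallel. Put $\nu:=1-3s$, which vanishes exactly when $t=\frac13$.

\begin{lem}\label{parallel}
We have $A\equiv0$, and for all $i$ and all $j\neq1$,
\begin{equation}\label{key}
\nu\varphi_{i\bar j}=\delta_{ij}\Lambda_{1\bar1}-\delta_{i1}\Lambda_{1\bar j}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{compare}, the curvature of $\nabla^t$ is $R+\frac\nu2dJ\theta\otimes J$, where $dJ\theta=2\ii\partial\bar\partial\varphi$. It is skew-symmetric and annihilates $e_1$ and $\bar e_1$. Hence $R_{i1k\bar1}=R_{im1\bar m}=0$. By \eqref{R20}, the first equality gives $A_{ik}=0$ for $i\neq1$, and the second, with $m\neq i$, gives $A_{i1}=0$. The $(1,1)$-part gives
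$$P_{i\bar j1\bar l}=\nu\varphi_{i\bar j}\delta_{1l}-\delta_{ij}\Lambda_{1\bar l},$$
and \eqref{key} is the symmetry $P_{i\bar j1\bar1}=P_{i\bar11\bar j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
Since $A\equiv0$, the field $\xi$ preserves $g_K$, $J$ and $\varphi$, hence also $\nabla^t$. So $\mathcal L_\xi$ acts on the finite-dimensional complex space of $\nabla^t$-parallel $(1,0)$-fields, and we may take $V^{1,0}$ to be an eigenvector. Then \eqref{kostant} gives $\Lambda_{1\bar j}=0$ for $j\neq1$. As $\nu\neq0$, equations \eqref{key} and \eqref{AL} give $\varphi_{1\bar j}=0$ and $\varphi_1\varphi_{\bar j}=0$ for $j\neq1$.

Put $r:=\varphi_q\varphi_{\bar q}$. On each component of $\{\theta\neq0\}$, one of the following holds.
\begin{itemize}
\item $\varphi_1=0$. Differentiating $f_1=0$ gives $\Lambda_{1\bar1}=0$, so $\varphi_{i\bar q}\varphi_q=0$ by \eqref{key}.
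\item $\varphi_j=0$ for all $j\neq1$. Differentiating gives $\Lambda_{j\bar j}=0$, that is, $\varphi_{j\bar j}=-sr$. By \eqref{key} and \eqref{AL}, $-\nu sr=\Lambda_{1\bar1}=s\varphi_{1\bar1}+2s^2r$. Hence $\varphi_{i\bar q}\varphi_q=(s-1)r\varphi_i$.
\end{itemize}
In both cases $\varphi_{iq}\varphi_{\bar q}=sr\varphi_i$, because $A\equiv0$. Now
$$e^\varphi|\theta|_g^2=|d\varphi|^2=2fr,\qquad e_i(|d\varphi|^2)=2f(\varphi_{iq}\varphi_{\bar q}+\varphi_{i\bar q}\varphi_q).$$
Therefore $d|\theta|_g^2=k(s-1)|\theta|_g^2\,\theta$, with $k=1$ in the first case and $k=2$ in the second. Since $s\neq1$, the function $|\theta|_g^2$ cannot have a positive maximum on $M$. Thus $\theta\equiv0$.
\end{proof}

\section{The minimal connection \texorpdfstring{$t=\frac13$}{t=1/3}}\label{third}

We begin with two facts about $\mathcal M(F,\mu)$ which hold for every $t\neq\pm1$.

\begin{lem}\label{model}
The manifold $\mathcal M(F,\mu)$ is K\"ahler. The field $X=\partial_x$ is parallel for the connection $\nabla$ associated with $g=\mu^{-1/s}g_K$.
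\end{lem}

\begin{proof}
For a $(1,0)$-field $W$ on $F$, the bracket $[X-\ii Y,W]=\ii x[\xi,W]$ has type $(1,0)$, so $J$ is integrable. Since $\iota_\xi\omega_F=-d\mu$, the fundamental form of $g_K$ is the closed form $\omega_F+d(\mu x\,dy)$.

We have $h=dx^2+dy^2+\mu^{-1}g_F(\pi\cdot,\pi\cdot)$, where $\pi=\mathrm{pr}_{TF}+x\,dy\otimes\xi$. With $\eta:=h(\xi,\cdot)$, this gives
$$\mathcal L_Xh=dy\otimes\eta+\eta\otimes dy .$$
The form $dx=h(X,\cdot)$ is closed and annihilates the torsion \eqref{torsion}, so $\nabla dx$ is symmetric. Since $T(X,\cdot)=dy\otimes\xi$, we also have $\mathcal L_Xh=2\nabla dx+dy\otimes\eta+\eta\otimes dy$. Hence $\nabla X=0$.
\end{proof}

The commuting fields in the next proof are those used for surfaces in \cite[Section 7]{MP}.

\begin{prop}\label{structure}
Assume that $A\equiv0$ and that $\tilde M$ has an $h$-unit $\nabla$-parallel field $X$ with $X(f)=JX(f)=0$. Then $(\tilde M,J,g_K)=\mathcal M(F,\mu)$ with $X=\partial_x$, for some simply connected K\"ahler manifold $F$.
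\end{prop}

\begin{proof}
Put $Y:=JX$. The parallel complex distribution $\mathcal F:=\{X,Y\}^\perp$ contains $\xi$. So the parallel forms $h(X,\cdot)$ and $h(Y,\cdot)$ annihilate the torsion and are closed. Write them as $dx$ and $dy$. By \eqref{torsion}, for every section $W$ of $\mathcal F$,
$$[X,Y]=-\xi,\qquad[X,W]=\nabla_XW,\qquad[Y,W]=\nabla_YW .$$
Thus the flows of $X$ and $Y$ preserve $\mathcal F$, its Hermitian structure and $\mu$, and therefore also $\xi$. The same holds for $x\xi$, because $\xi$ is holomorphic and Killing and $[x\xi,W]=x[\xi,W]$.

The fields $X$ and $Y+x\xi$ therefore commute, and they are dual to $dx,dy$. They are complete, because $X$, $Y$ and $\xi$ have bounded $g$-norm on each level set of $\varphi$, and $x$ is constant along $Y+x\xi$. Their flows identify $\tilde M$ with $\R^2\times F$, where $F:=\{x=y=0\}$. Under this identification $X=\partial_x$ and $Y=\partial_y-x\xi$, and the restrictions of $g_K$, $J$ and $\mu$ to the slices $\{(x,y)\}\times F$ do not depend on $(x,y)$. Finally, $\xi$ is tangent to $F$, so $\mu|_F$ is a Killing potential.
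\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)} and of the converse]
Here $s=\frac13$. By Lemma~\ref{parallel}, $\mu$ is a positive Killing potential of weight $\frac13$. By Theorem~\ref{weights}, $M$ is not strict. So $\mu$, $g_K$ and $h$ descend to $M$.

By \eqref{compare}, the field $X:=V/\mu$ is $\nabla$-parallel, and we normalize it to have unit $h$-length. Taking $i=j$ and $i=1$ in \eqref{key} with $\nu=0$ gives $\Lambda X=0$. Hence $X(f)$ and $JX(f)$ are constant. They vanish, since $f$ is bounded and $X$, $JX$ are complete. Proposition~\ref{structure} now applies, and $F$ is complete because it is closed in $(\tilde M,g_K)$.

The converse follows from Lemma~\ref{model} and \eqref{compare}.
\end{proof}

\begin{ex}\label{compactex}
Let $F$ be any compact K\"ahler manifold with a nontrivial isometric Hamiltonian action $\phi$ of $\R/\mathbb Z$, for instance $\mathbb{CP}^{n-1}$. Let $\mu$ be a positive Killing potential for its generator. The maps
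$$(x,y,p)\mapsto(x+1,y,\phi_{-y}(p)),\qquad(x,y,p)\mapsto(x,y+1,p)$$
commute and preserve $X$, $Y$, $\mu$, $J$ and $g_K$. The quotient of $\mathcal M(F,\mu)$ is a compact bundle with fibre $F$ over an elliptic curve. On it, $\mu^{-3}g_K$ is a non-K\"ahler gcK metric with the $\nabla^{1/3}$-parallel field $\mu\partial_x$. The examples of \cite[Section 7]{MP} have as fibre a sphere, or the product of a sphere with a K\"ahler manifold on which the action is trivial.

For any $t\neq\pm1$, the gcK metric $\mu^{-1/s}g_K$ has the $\nabla^t$-parallel plane field spanned by $X$ and $Y$. So Theorem~\ref{holonomy}(i) fails without strictness.
\end{ex}

\section{The holonomy of strict lcK manifolds}\label{strict}

In this section we prove Theorem~\ref{holonomy}. Let $M$ be strict with $n\geq3$, and let $\mathfrak h\subset\mathfrak u(n)$ be the holonomy algebra of $\nabla$. By \eqref{compare}, it has the same derived algebra as that of $\nabla^t$. We therefore assume that $\mathfrak h\not\supset\mathfrak{su}(n)$. We will show that $s>1$ and that Proposition~\ref{structure} applies. The reducibility statement in (ii) follows from Lemma~\ref{model}.

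\subsection{The case \texorpdfstring{$A\not\equiv0$}{of nonzero A}}
We show that this case does not occur.

\begin{lem}\label{algebra}
Up to conjugation, $\mathfrak{so}(n)\subset\mathfrak h\subset\mathfrak{so}(n)\oplus\mathfrak u(1)$.
\end{lem}

\begin{proof}
At a point where $A\neq0$, choose the frame so that $A=\operatorname{diag}(a_1,\dots,a_n)$ with $a_i\geq0$. Let $E_{im}$ be the elementary matrices. By \eqref{R20}, $\mathfrak h_{\mathbb C}$ contains $a_iE_{mi}-a_mE_{im}$ and its adjoint. So it contains $E_{im}$ and $E_{mi}$ whenever $a_i\neq a_m$. If the $a_i$ were not all equal, these matrices would generate $\mathfrak{sl}(n,\mathbb C)$. Hence they are equal and $\mathfrak{so}(n)\subset\mathfrak h$. The other inclusion holds because $\mathfrak{su}(n)/\mathfrak{so}(n)$ is a nontrivial irreducible $\mathfrak{so}(n)$-module.
\end{proof}

From now on we use frames adapted to the resulting parallel $\U(1)\cdot\mathrm{SO}(n)$-structure on $\tilde M$. The line spanned by the bilinear form $\delta_{ij}$ is parallel, and so is the splitting of endomorphisms into symmetric and skew-symmetric parts.

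The matrices \eqref{R20} are trace-free, hence skew-symmetric in $k,l$. This forces $A_{ij}=a\delta_{ij}$. By \eqref{codazzi},
\begin{equation}\label{dA}
\nabla_iA=0,\qquad\nabla_{\bar j}A_{ik}=\rho_j\delta_{ik},
\end{equation}
where $\rho_j:=\nabla_{\bar q}A_{qj}$. The symmetric part of $R_{i\bar jk\bar l}$ in $k,l$ is $c_{ij}\delta_{kl}$, where $c_{ij}=c(e_i,\bar e_j)$ and $c:=\frac1n\tr R$ is a closed $(1,1)$-form. Let $\Sigma_{kl}$ be the symmetric part of $\Lambda_{k\bar l}$.

\begin{lem}\label{system}
There is a real function $\kappa$ with $c_{ij}+\Sigma_{ij}=\kappa\delta_{ij}$. The function
$$\chi:=\frac2{n+4}\big((n+2)\kappa-\tr\Lambda\big)$$
is a Killing potential of weight $s-1$. The real symmetric endomorphism $U_{ij}:=c_{ij}-\frac12\chi\delta_{ij}$ and its trace $u=2(\chi-\kappa)$ satisfy
\begin{equation}\label{dU}
u_i=-\rho_i,\qquad\nabla_iU_{kj}=\tfrac12(u_j\delta_{ik}+u_k\delta_{ij}).
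\end{equation}
\end{lem}

\begin{proof}
The symmetric part of $P_{i\bar jk\bar l}$ in $k,l$ is $S_{ijkl}=c_{ij}\delta_{kl}-\delta_{ij}\Sigma_{kl}$. Since $P$ is symmetric in $i,k$, it equals $S_{ijkl}+S_{kjil}-S_{ljik}$, that is,
\begin{equation}\label{P}
P_{i\bar jk\bar l}=c_{ij}\delta_{kl}+c_{kj}\delta_{il}-c_{lj}\delta_{ik}-\delta_{ij}\Sigma_{kl}-\delta_{kj}\Sigma_{il}+\delta_{lj}\Sigma_{ik}.
\end{equation}
Let $j\neq l$ and use the symmetry of $P$ in $j,l$. Taking $i=k\notin\{j,l\}$ gives $c_{jl}=c_{lj}$. Taking $i=k=j$ then gives $c_{jl}+\Sigma_{jl}=0$. So the Hermitian matrix $c+\Sigma$ is diagonal in every adapted frame, hence scalar. As $n\kappa=\tr c+\tr\Lambda$, both $\kappa$ and $\chi$ have weight $s-1$.

Put $\beta_i:=c_{iq}f_q/f$. The symmetric part of \eqref{dL} and its trace are
$$\nabla_i\Sigma_{kj}=\tfrac12(\rho_j\delta_{ik}+\rho_k\delta_{ij})-\beta_i\delta_{kj},\qquad(\tr\Lambda)_i=\rho_i-n\beta_i .$$
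Taking the torsion into account, $dc(e_i,e_m,\bar e_j)=0$ says that
$$\nabla_ic_{mj}+\beta_i\delta_{mj}=(\kappa_i+2\beta_i)\delta_{mj}-\tfrac12(\rho_j\delta_{im}+\rho_m\delta_{ij})$$
is symmetric in $i,m$. With $j=m\neq i$ we get $\kappa_i=-2\beta_i-\frac12\rho_i$. Hence $\chi_i=-2\beta_i-\rho_i$, and \eqref{dU} follows.

The Ricci identity for $A$, together with \eqref{dA}, gives
\begin{equation}\label{drho}
\nabla_m\rho_i=-2ac_{mi}+\delta_{mi}f_q\rho_q/f .
\end{equation}
Differentiating the definition of $\beta$, we find
$$\nabla_m\beta_i=ac_{mi}-\frac1{2f}\big((2\beta_m+\rho_m)f_i+(2\beta_i+\rho_i)f_m+\delta_{mi}f_q\rho_q\big).$$
So $\nabla_m\chi_i=-(\chi_mf_i+\chi_if_m)/f$. By \eqref{hess} this means $\chi_{mi}=0$, and $\chi$ is a Killing potential.
\end{proof}

\noindent\textbf{Case $s<1$.}
The weight of $\chi$ is negative, so $\chi\equiv0$ by Theorem~\ref{weights}. Equivalently, $(n+2)\tr c=-2\tr\Lambda$.

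By \eqref{dA}, $\bar A$ is a holomorphic section of a line bundle with curvature of type $(1,1)$, so $\{a=0\}$ has measure zero. Outside this set $(\log|a|^2)_{\bar j}=\rho_j/a$, and \eqref{drho} and \eqref{hess} give $(\log|a|)_{i\bar j}=-c_{ij}$. Put
$$b:=n+2-(n+4)s,\qquad G:=(n+2)\log|a|-2s\varphi-b\varphi_0 .$$
Since $|a|$ has weight $s-1$, the smooth function $e^{2G}$ descends to $M$. Let $\mathcal D:=e^{-\varphi_0}\Delta$. By \eqref{trL} and \eqref{gaud}, on $\{a\neq0\}$ we have
$$\mathcal DG=Q:=2(n+1)s^2|\theta|_{g_0}^2+(n-1)b\,|\theta_0|_{g_0}^2 .$$
Since $\theta_0$ is coclosed, $\mathcal D$ maps $C^\infty(M)$ to functions of zero $g_0$-integral. By convexity, for every $\epsilon>0$,
$$0=\int_M\mathcal D\log(\epsilon+e^{2G})\,\mathrm{vol}_{g_0}\geq\int_M\frac{2e^{2G}}{\epsilon+e^{2G}}\,Q\,\mathrm{vol}_{g_0}.$$
Letting $\epsilon\to0$ gives $\int_MQ\,\mathrm{vol}_{g_0}\leq0$. The harmonic form $\theta_0\not\equiv0$ minimizes the $L^2$-norm in its class, so
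$$0\geq2(n+1)s^2+(n-1)b=4s^2+(n-1)(1-s)(n+2-2s).$$
This is false for $s<1$.

\medskip\noindent\textbf{Case $s>1$.}
We first compute $H_{jm}:=\nabla_{\bar m}u_j$. At a given point, choose the frame so that $U=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, and let $i\neq m$. Then $T(e_i,\bar e_m)=0$, and \eqref{P} gives
$$R_{i\bar mk\bar l}=(\lambda_i+\lambda_m+\tfrac u2)(\delta_{km}\delta_{il}-\delta_{lm}\delta_{ik}).$$
By \eqref{dU}, the $(m,m)$ and $(i,m)$ entries of the identity $(\nabla_i\nabla_{\bar m}-\nabla_{\bar m}\nabla_i)U=[R(e_i,\bar e_m),U]$ are
$$\overline{H_{mi}}=0,\qquad\overline{H_{ii}}-H_{mm}=2(\lambda_m-\lambda_i)(\lambda_i+\lambda_m+\tfrac u2).$$
As $n\geq3$, it follows that $H=\zeta\,\mathrm{Id}-2U^2-uU$ for a real function $\zeta$. Moreover, \eqref{drho} shows that
\begin{equation}\label{u20}
\nabla_iu_j-2aU_{ij}\quad\text{is a multiple of }\delta_{ij}.
\end{equation}
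The identity $(\nabla_i\nabla_{\bar m}-\nabla_{\bar m}\nabla_i)u_m=-R_{i\bar mm\bar q}u_q$ therefore reads
$$\zeta_i-\lambda_mu_i-au_{\bar i}=-(\lambda_i+\lambda_m+\tfrac u2)u_i .$$
Since $(|a|^2)_i=-au_{\bar i}$ and $(\tr U^2)_i=2\lambda_iu_i$, the function $\zeta+|a|^2+\frac12\tr U^2+\frac14u^2$ is constant. It has weight $2(s-1)$, so it vanishes. Thus
\begin{equation}\label{H}
H=-U^2-(U+\tfrac u2\mathrm{Id})^2-\big(|a|^2+\tfrac12\tr U^2\big)\mathrm{Id}.
\end{equation}

Next we show that $u>0$. By \eqref{hess} and \eqref{H},
$$\operatorname{div}(f^n\grad u)=2f^{n+1}\tr H\leq0,$$
with strict inequality where $u\neq0$ or $a\neq0$. Let $v:=\max(-u,0)^{n+1/(s-1)}$, a $C^2$ function. Then $\operatorname{div}(f^n\grad v)$ is nonnegative, and positive where $u<0$. Since $f^nv$ has weight $1-n$, the form $\iota_{f^n\grad v}\mathrm{vol}_{g_K}$ descends to $M$. Stokes' theorem gives $u\geq0$. As $a\not\equiv0$, the strong maximum principle gives $u>0$. By compactness, $g\leq Cu\,h$ for some constant $C$.

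Finally, let $\ell$ be a maximal $\nabla$-geodesic whose velocity is $W+\bar W$, where $W=W^qe_q$ is a unit vector with $W^qW^q=0$. These conditions are preserved by parallel transport. By \eqref{u20} and \eqref{H},
$$(u\circ\ell)''\leq2\big(-|UW|_h^2-|a|^2-\tfrac12\tr U^2+2|a|\,|UW|_h\big)\leq-\tr U^2<0 .$$
Being concave, $u\circ\ell$ is bounded above on bounded intervals, and hence so is the $g$-speed of $\ell$. As $g$ is complete, $\ell$ is defined on all of $\R$. But there is no positive strictly concave function on $\R$. This excludes the case $A\not\equiv0$.

\subsection{The case \texorpdfstring{$A\equiv0$}{A=0}}
Now $\mu$ is a positive Killing potential of weight $s\neq0,1$. Theorem~\ref{weights} gives $s>1$, that is, $t<-1$. This proves Theorem~\ref{holonomy}(i).

To prove (ii), put $B:=\grad_hf$ and $L:=\nabla B=f\Lambda$. In real notation, Lemma~\ref{curv} reads
\begin{equation}\label{real}
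R=P-\omega_h\otimes J\Lambda,\qquad\nabla_W(J\Lambda)=R(\xi,W),\qquad\nabla_W(JL)=P(W,JB).
\end{equation}
We argue as in Kostant's theorem \cite{Kos}. By \eqref{real}, the component of $J\Lambda$ orthogonal to $\mathfrak h$ is parallel. Its norm is a constant of weight $s-1$, so it vanishes. Thus $J\Lambda$ and $P$ take values in $\mathfrak h$.

\begin{lem}
The group $\U(1)\cdot\Hol^0(\nabla)$ acts reducibly.
\end{lem}

\begin{proof}
Suppose that it is irreducible. We claim that $P$ is Einstein at each point. If the group is not transitive on the unit sphere, Simons' theorem \cite{Sim} says that every algebraic curvature tensor with values in its Lie algebra is invariant, hence Einstein. If it is transitive, then it is $\U(1)\cdot\mathrm{Sp}(m)$ with $n=2m\geq4$, since it is not $\U(n)$. Curvature tensors with values in $\mathfrak{sp}(1)\oplus\mathfrak{sp}(m)$, $m\geq2$, are Einstein as well. For these two facts see \cite[Chapters 7 and 14]{Bes}.

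By \eqref{real}, the closed form $\tr R$ is then a multiple of $\omega_K$, necessarily a constant one. It descends to $M$ while $\omega_K$ does not, so $\tr R=0$. By \eqref{real} again, $\tr\Lambda$ is constant, hence zero. Multiplying \eqref{trL} by $e^{-\varphi}$, we get
$$-s\,\delta^g\theta+s\big((n+1)s-(n-1)\big)|\theta|_g^2=0 .$$
Integration over $M$ gives $s=\frac{n-1}{n+1}$, contradicting $s>1$.
\end{proof}

So $T\tilde M=E_1\oplus E_2$, with $E_1,E_2$ nonzero, orthogonal, complex and $\nabla$-parallel. Accordingly $B=B_1+B_2$ and $L=L_1+L_2$, and the first Bianchi identity gives $P=P_1+P_2$. We have
\begin{equation}\label{ode}
\nabla B_j=L_j,\qquad\nabla_W(JL_j)=P_j(W,JB_j).
\end{equation}
By \eqref{torsion} and \eqref{real}, the second Bianchi identity for $R$ says that the cyclic sum of $\nabla P$ vanishes. Hence $P_1$ and $B_1$ are parallel along curves tangent to $E_2$, and similarly with the indices exchanged. The functions $|P|_h$, $|L|_h$ and $|B|_h^2$ have weights $s-1$, $-1$ and $-1-s$. Therefore, uniformly,
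\begin{equation}\label{decay}
|P|_h\to0\ \text{ as }f\to\infty,\qquad|L|_h,\ |B|_h\to0\ \text{ as }f\to0 .
\end{equation}

\begin{lem}
One of $P_1$, $P_2$ vanishes identically.
\end{lem}

\begin{proof}
We use two observations. By \eqref{decay}, $f$ is bounded above along any curve tangent to $E_2$ on which $P_1\neq0$, and similarly with the indices exchanged. By Lemma~\ref{traj}(ii) applied to $\mu$, the function $f$ is unbounded along the forward $B$-trajectory of almost every point.

Suppose that $P_1$ and $P_2$ are both nonzero at $p$. The fields $B_1,B_2$ commute, since $T(E_1,E_2)=0$, and $B_2(B_1f)=B_2(|B_1|_h^2)=0$. So on any square $[0,r]^2$ where their joint flow from $p$ is defined, the flows $\phi^1,\phi^2$ satisfy
$$f(\phi^2_{r_2}\phi^1_{r_1}p)=f(\phi^1_{r_1}p)+f(\phi^2_{r_2}p)-f(p).$$
The right-hand side lies in an interval $[f(p),C]$ independent of $r$. Both fields have bounded $g$-norm where $f$ lies in this interval, so the joint flow extends to $[0,\infty)^2$. Thus $f$ is bounded along the forward $B$-trajectory of $p$. Such points $p$ form an open set, which must be empty by the second observation.

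Assume now that neither $P_j$ vanishes identically. If $B_2\equiv0$, then $f$ is bounded along all $B$-trajectories through the open set $\{P_2\neq0\}$, which is impossible. Likewise $B_1\not\equiv0$. Since \eqref{ode} is a closed linear system for $(B_j,L_j)$, each $B_j$ is nonzero on a dense open set.

Choose a point at which $P_1$, $B_1$ and $B_2$ are nonzero, and consider the $\nabla$-geodesic with initial velocity $B_2$. It is tangent to $E_2$, so $|P_1|_h$ and $|B_1|_h$ are nonzero constants along it. By \eqref{decay}, $f$ stays in a compact subinterval of $(0,\infty)$, so the geodesic is complete. By the second paragraph, $P_2=0$ along it, so $L_2$ is parallel along it. Then $f$ restricts to a nonconstant polynomial of degree at most two, which cannot be bounded.
\end{proof}

Say $P_1\equiv0$. By \eqref{ode}, $L_1$ is parallel, so it vanishes by \eqref{decay}. Then $B_1$ is parallel, and vanishes for the same reason. By \eqref{real}, the bundle $E_1$ is flat. It therefore has a parallel unit section $X$ on $\tilde M$, and $X(f)=JX(f)=0$. Proposition~\ref{structure} gives $\tilde M=\mathcal M(F,\mu)$ with $g=\mu^{-1/s}g_K$. This completes the proof of Theorem~\ref{holonomy}. \qed

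\begin{rem}\label{sharp}
On the Hopf manifold $(\mathbb C^n\setminus\{0\})/(z\sim2z)$, consider the metrics $\omega=|z|^{-2b}\ii\partial\bar\partial|z|^{2b}$ with $b>0$. The first Ricci form of $\nabla^t$ is the Chern--Ricci form plus $\frac{1-t}2(n-1)dJ\theta$ (see \cite[Section 2]{BO}). Here it equals
$$\big(n-(1-t)(n-1)b\big)\ii\partial\bar\partial\log|z|^2 .$$
So for $n\geq3$ and $-1<t<1$, the restricted holonomy is $\SU(n)$ for exactly one value of $b$, and $\U(n)$ for all others. For $b=1$, the Chern holonomy consists of scalars and the Bismut holonomy lies in $\U(n-1)$. The values $t=\pm1$ must therefore be excluded.
\end{rem}

\begin{rem}
Theorem~\ref{weights} does not extend to weights larger than one. The K\"ahler cover of an Inoue surface with the Tricerri metric is $\{\operatorname{Im}w>0\}\times\mathbb C$, with $\varphi=\log\operatorname{Im}w$ and $g_K=(\operatorname{Im}w)^{-3}|dw|^2+|dz|^2$. On it, $(\operatorname{Im}w)^{-2}$ is a positive Killing potential of weight $2$. Deciding whether the exception in Theorem~\ref{holonomy}(ii) occurs thus requires a different argument.
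\end{rem}

\end{document}
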